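\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pa}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Equations for the Deformation Ring of an Arbitrary $\ell$-adic Sheaf on a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the versal ring for deformations with fixed local monodromy
of an arbitrary lisse sheaf on a curve. The sheaf may be wildly ramified
and non-semisimple, and the coefficients may be $\ell$-adic, mod $\ell$
or integral. The ring is given by the multiplicative preprojective
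relation of an explicit quiver. In positive genus we decide exactly when
it is smooth.

\noindent {\bf Mathematics Subject Classification:} 14D15, 14F20, 16G20.
\end{abstract}

\section*{Introduction}

Throughout, $X$ is a smooth connected projective curve of genus $g$ over
an algebraically closed field $k$, and $\ell$ is a prime invertible in
$k$. We fix a finite, possibly empty, set $S$ of closed points, with
inertia groups $G_s$ $(s\in S)$, and write $j:X-S\hookrightarrow X$. The
coefficient field $F$ is a finite extension or an algebraic closure of
$\mathbb F_\ell$ or $\mathbb Q_\ell$. Representations of profinite groups
are continuous. For algebraically closed $F$, this means that they are
defined and continuous over a finite extension of $\mathbb F_\ell$ or
$\mathbb Q_\ell$.

Let $\mathscr F$ be a lisse $F$-sheaf of rank $r\geq1$ on $X-S$, given by
$\rho_0:\pi_1(X-S)\to\GL(F^r)$. For an Artinian local $F$-algebra $C$
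with residue field $F$, consider the liftings
$\rho:\pi_1(X-S)\to\GL(C^r)$ of $\rho_0$ satisfying
$\rho|_{G_s}\cong\rho_0|_{G_s}\otimes_FC$ for all $s\in S$. Let $R(C)$ be
the set of these liftings up to conjugation by matrices congruent to $1$
modulo $\fm_C$. Put
$$h^i=\dim H^i(X,j_*\mathscr End(\mathscr F)).$$
In \cite[Theorem 0.1]{F1}, Fu proves that $R$ has a hull
$R_{\mathrm{univ}}$, and that $R_{\mathrm{univ}}$ is a power series ring
in $h^1$ variables if $h^0=1$. When $h^0>1$, he obtains the existence of
the hull and the dimension $h^1$ of its tangent space. In \cite{F2} he
uses a framed variant with integral coefficients to prove Katz's
conjecture on rigid irreducible sheaves. Here we find equations for
$R_{\mathrm{univ}}$ for every $\mathscr F$.

We may and do assume that the composition factors of $\rho_0$ and of the
$\rho_0|_{G_s}$ are absolutely irreducible. Indeed, a finite extension
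$F'/F$ replaces $R_{\mathrm{univ}}$ by $R_{\mathrm{univ}}\otimes_FF'$,
because a deformation over an $F'$-algebra is the same as a deformation
over the preimage of $F$ in that algebra. (The local conjugating matrices
can be taken congruent to $1$ by \cite[Lemma 1.5]{F1}.)

Let $\mathcal L$ be the set of isomorphism classes of composition factors
of $\mathscr F$, let $\mathcal T_s$ be the same set for $\rho_0|_{G_s}$,
and put $\mathcal T=\coprod_{s\in S}\mathcal T_s$. For
$\tau\in\mathcal T_s$ and $m\geq1$, there is a unique indecomposable
$F$-representation of $G_s$ of length $m$ all of whose composition factors
are $\tau$ (Lemma \ref{local}). Denote its multiplicity as a summand of
$\mathscr G|_{G_s}$ by $b_{\tau,m}(\mathscr G)$. Define a quiver $Q$ with
vertex set $I=\mathcal L\sqcup(\mathcal T\times\{1,\ldots,r\})$ by
orienting the following edges in any way:
\begin{itemize}
\item $\frac12\dim H^1(X,j_*\mathscr End(L))$ loops at $L\in\mathcal L$
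(this will be seen to be an integer);
\item $\dim H^1(X,j_*\mathscr Hom(L,L'))$ edges between distinct
$L,L'\in\mathcal L$;
\item $b_{\tau,m}(L)$ edges between $L$ and $(\tau,m)$;
\item one edge between $(\tau,m)$ and $(\tau,m+1)$ for $m<r$.
\end{itemize}
Define $\alpha\in\mathbb N^I$ by letting $\alpha_L$ be the multiplicity
of $L$ in the semisimplification $\mathscr F^{\mathrm{ss}}$, and
$$\alpha_{\tau,m}=\sum_{n>m}(n-m)\big(b_{\tau,n}(\mathscr F)
-b_{\tau,n}(\mathscr F^{\mathrm{ss}})\big).$$
The double $\overline Q$ has a reverse arrow $a^*$ for each arrow
$a:t(a)\to h(a)$ of $Q$. Let $E$ be the affine space over $\mathbb Z$ of
representations of $\overline Q$ of dimension $\alpha$. It carries an
action of $\GL(\alpha)=\prod_i\GL_{\alpha_i}$. Order the arrows of $Q$
and put
$$\Phi=\prod_{a\in Q}(1+aa^*)(1+a^*a)^{-1},\qquad
\mu=\sum_{a\in Q}(aa^*-a^*a).$$
Let $Y\subset E$ be the locally closed subscheme where all factors are
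invertible and $\Phi=1$. This is the multiplicative preprojective
relation of Crawley-Boevey and Shaw \cite{CBS}. A point of $E$ is
\emph{nilpotent} if all sufficiently long paths act as zero. Our main
theorem is as follows.

\begin{theorem}\label{main}
Let $\mathscr F$ be any lisse $F$-sheaf on $X-S$.

(i) There is a nilpotent point $x_0\in Y(F)$ with
$\End(x_0)\cong\End(\mathscr F)$ such that, functorially in $C$,
$$R(C)\cong\{x\in Y(C)\mid x\equiv x_0\bmod\fm_C\}\big/
\ker\big(\GL(\alpha)(C)\to\GL(\alpha)(F)\big).$$
If $Z\subset E_F$ is an affine subspace through $x_0$ complementary to
the tangent space of the orbit, then
$R_{\mathrm{univ}}\cong\widehat{\mathscr O}_{Y_F\cap Z,\,x_0}$.

(ii) If $\mathscr F$ is semisimple, then $x_0=0$. Thus
$R_{\mathrm{univ}}$ is the quotient of the power series ring
$\widehat{\mathscr O}_{E_F,0}$ by the entries of $\Phi-1$.

(iii) If $F$ has characteristic $0$, then (i) and (ii) also hold with
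the equation $\mu=0$ in place of $\Phi=1$. In particular, the hull of a
semisimple sheaf is a completed quadratic cone.

(iv) Let $F$ be the residue field of the ring of integers $\mathcal O$ of
a finite extension of $\mathbb Q_\ell$. Extend $R$ to Artinian local
$\mathcal O$-algebras by requiring
$\rho|_{G_s}\cong\sigma_s\otimes_{\mathcal O}C$, where $\sigma_s$ is the
minimally ramified lifting of $\rho_0|_{G_s}$ defined after Lemma
\ref{local}. Then (i) and (ii) hold over $\mathcal O$, with the same
scheme $Y$ and any affine lifting of $Z$.
\end{theorem}

So the hull is always algebraizable, and the ramification enters the
defining relation only through the integers which define $Q$ and
$\alpha$. The point $x_0$ comes from an equivalence of categories
(Proposition \ref{equivalence}). We give no closed formula for it when
$\mathscr F$ is not semisimple.

The connected components of the support of $\alpha$ split $\mathscr F$
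into a direct sum, and $R_{\mathrm{univ}}$ is the completed tensor
product of the hulls of the summands. It therefore suffices to study
smoothness when the support is connected.

\begin{theorem}\label{smooth}
Suppose the support of $\alpha$ is connected, and that
$H^1(X,j_*\mathscr End(L))\neq0$ for all $L\in\mathcal L$. The second
condition always holds if $g\geq1$.

(i) If the support of $\alpha$ is one vertex $L$ with exactly one loop,
then $\dim R_{\mathrm{univ}}=h^0+\alpha_L$, and $R$ is smooth if and only
if $h^0=\alpha_L$.

(ii) In every other case, $R_{\mathrm{univ}}$ is a complete intersection
of dimension $h^1-h^0+1$, and $R$ is smooth if and only if $h^0=1$. The
hull in Theorem \ref{main} (iv) is then a complete intersection flat
over $\mathcal O$.

(iii) If $g\geq2$, then every $\mathscr F$ satisfies both conditions and
falls under (ii), and $R_{\mathrm{univ}}$ is reduced.
\end{theorem}

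For $g\geq2$, Fu's sufficient condition for smoothness is thus also
necessary. In genus $0$, when $\mathscr F$ has cohomologically rigid
composition factors, Theorem \ref{main} still gives the equations, but we
do not obtain a numerical criterion for smoothness. The last theorem shows
that neither hypothesis for the quadratic cone in Theorem \ref{main}
(iii) can be dropped.

\begin{theorem}\label{sharp}
(i) Let $\ell$ be odd, $F=\mathbb F_\ell$, $g\geq2$ and $S=\emptyset$.
For the constant sheaf of sufficiently large rank, $R_{\mathrm{univ}}$ is
not isomorphic to the completion of its associated graded ring.

(ii) There is a tame $\overline{\mathbb Q}_\ell$-sheaf of rank $5$ on
$\mathbb P^1$ minus four points with
$$R_{\mathrm{univ}}\cong\overline{\mathbb Q}_\ell[[t_1,\ldots,t_6]]/
\big(t_1(t_2t_3+t_4t_5)\big).$$
\end{theorem}

For compact K\"ahler manifolds, quadraticity at semisimple
representations is due to Goldman and Millson \cite{GM} and to Simpson
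\cite{Si}. Pridham \cite{P} obtains an $\ell$-adic analogue for smooth
proper varieties from Frobenius weights. In characteristic $0$, moduli of
objects in $2$-Calabi--Yau categories are locally described by the
equation $\mu=0$; see \cite{BGV}, \cite{KS} and \cite{D}. Theorem
\ref{main} (iii) is the answer these works lead one to expect. The
underlying formality fails modulo $\ell$, as P\'al and Quick \cite{PQ}
show for surface groups. We know of no earlier description of the hull
of a general sheaf in characteristic $\ell$ or over $\mathcal O$, even
for $S=\emptyset$.

Our substitute for formality is the reciprocity law for the determinant
of a sheaf. It forces the relation governing deformations to have
determinant one, and we show that a nondegenerate relation of determinant
one is equivalent to $\Phi$. We prove this normal form in \S1, Theorem
\ref{main} in \S2, and Theorems \ref{smooth} and \ref{sharp} in \S3.

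\section{Relations of determinant one}

Let $\Lambda$ be $F$ or $\mathcal O$, and let $\varpi$ be $0$ or a
uniformizer, respectively. Fix a finite set $I$. A \emph{test algebra} is
a possibly noncommutative $\Lambda$-algebra $C$ of finite length, with
orthogonal idempotents $e_i$ $(i\in I)$ of sum $1$, such that
$C/\fm=\bigoplus_iFe_i$, where $\fm$ is the radical. Homomorphisms
preserve the $e_i$. The simple modules are denoted by $F_i$. A surjection
is \emph{small} if its kernel is killed by the radical on both sides.

A \emph{complete algebra} is an algebra $A=\varprojlim A/\fm^n$ with each
$A/\fm^n$ a test algebra. We write $A\text{-mod}$ for the category of left
modules of finite length. An example is the completed path algebra
$\Lambda\pa\Gamma$ of a finite quiver $\Gamma$ with vertex set $I$. Paths
are composed like maps, and $\fa$ denotes the ideal generated by the
arrows. Ideals are understood to be closed.

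We use the following theorem of Gabriel \cite{Ga}. Consider an essentially
small $\Lambda$-linear abelian category whose objects have finite length.
Suppose its simple objects $N_i$ are indexed by $I$, that $\End(N_i)=F$,
and that the spaces $\Ext^1(N_i,N_{i'})$ are finite dimensional. Then it
is $\Lambda$-linearly equivalent to $A\text{-mod}$ for a complete algebra
$A$, with $N_i$ corresponding to $F_i$. An exact $\Lambda$-linear functor
from $A\text{-mod}$ to $\Lambda$-modules of finite length is the tensor
product with a projective right module. Hence it is a finite direct sum of
functors $x\mapsto e_ix$.

A \emph{family} over a test algebra $C$ is an object $M$ of
$A\text{-mod}$ with a $\Lambda$-linear right action of $C$, such that $M$
is projective over $C$ and $M\otimes_CF_i\cong F_i$ for all $i$. The
first lemma is standard in noncommutative deformation theory.

\begin{lemma}\label{free}
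Suppose families lift along all small surjections of test algebras.
Choose elements of the $e_i\fm e_{i'}$ which lift bases of the spaces
$e_i(\fm/(\fm^2+\varpi A))e_{i'}$, and regard them as the arrows of a
quiver $\Gamma$. Then $A\cong\Lambda\pa\Gamma$.
\end{lemma}

\begin{proof}
For a family $M$, the right module $e_iM$ is a projective cover of the
$i$-th simple right module, so $e_iM\cong e_iC$. Thus isomorphism classes
of families correspond to homomorphisms $A\to C$ up to conjugation by
units of $\bigoplus e_iCe_i$. Such units lift along surjections. So
homomorphisms from $A$ lift along small surjections, and hence along all
surjections of test algebras.

Put $P=\Lambda\pa\Gamma$. The map $P\to A$ is surjective, and is an
isomorphism modulo $(\fm^2,\varpi)$. Lift $A\to P/(\fm^2,\varpi)$ step by
step to $A\to P$. The composite $P\to A\to P$ is the identity modulo
$(\fm^2,\varpi)$. It is therefore surjective, and so bijective, on each
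$P/\fm^n$. Hence $P\to A$ is injective.
\end{proof}

Let $\mathcal C$ be the category of commutative Artinian local
$\Lambda$-algebras with residue field $F$, and let $A=\Lambda\pa\Gamma$.
Call a unit $U$ of $\bigoplus e_iAe_i$ \emph{unimodular} if
$\det_C(U|x)=1$ for every $C\in\mathcal C$ and every object $x$ of
$A\text{-mod}$ with an action of $C$ for which it is free. Unimodular
units form a group which is stable under automorphisms of $A$. For
$\Gamma=\overline Q$, the unit $\Phi$ is unimodular because
$\det(1+aa^*)=\det(1+a^*a)$. If $\Lambda$ is a field of characteristic
$0$, so is $\exp(\mu)$.

\begin{lemma}\label{leading}
A unimodular unit $U$ is congruent to $1$ modulo $\fa^2$. Suppose
$U\equiv1+w\bmod\fa^{d+1}$ with $w$ homogeneous of degree $d\geq1$. Then
the coefficients of $w$ sum to zero over each rotation class of closed
paths. In particular $w=\sum_{a\in\Gamma}[a,u_a]$, with
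$u_a\in e_{t(a)}Ae_{h(a)}$ homogeneous of degree $d-1$.
\end{lemma}

\begin{proof}
Modules of rank one on which the arrows vanish show that
$U\equiv1\bmod\fa$. Write a closed path $c$ of length $d$ as a power of a
closed path $a_n\cdots a_1$ with $n$ minimal. Over
$C=\Lambda[z]/(\varpi^N,z^{d+1})$, take the free module with basis
$y_\nu$ $(\nu\in\mathbb Z/n)$, where $y_\nu$ sits at the vertex
$t(a_\nu)$. Let $a_\nu y_\nu=zy_{\nu+1}$, and let all other arrows kill
$y_\nu$. A path of length $d$ multiplies $y_\nu$ by $z^d$ if it is the
$\nu$-th rotation of $c$, and kills $y_\nu$ otherwise. These $n$
rotations are distinct. So $\det U=1+\lambda z^d$, where $\lambda$ is the
sum of their coefficients in $w$. As $N$ is arbitrary, $\lambda=0$.

For $d=1$ this says $w=0$. In general it says that $w$ is a linear
combination of differences $au-ua$ between a closed path and its rotation
by one step.
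\end{proof}

The quadratic part of a unimodular unit is therefore
$\sum_{a,b}\omega_{ab}\,ab$ with $\omega_{ab}=-\omega_{ba}$ and
$\omega_{aa}=0$, where $\omega_{ab}=0$ unless $ab$ is a closed path. Call
the unit \emph{nondegenerate} if the matrix $(\omega_{ab})$ is invertible.
The successive approximation in the next proof is modelled on the
classification of Demushkin groups \cite{L}. For the additive relation in
characteristic $0$, see \cite{VdB}.

\begin{lemma}\label{darboux}
Let $U\in\Lambda\pa\Gamma$ be unimodular and nondegenerate. Then $\Gamma$
is a double quiver. For any quiver $Q$ with double $\Gamma$, there is an
isomorphism $\Lambda\pa\Gamma\cong\Lambda\pa{\overline Q}$ which carries
$U$ to $\Phi$.
\end{lemma}

\begin{proof}
The matrix $\omega$ pairs the arrows $i\to i'$ perfectly with the arrows
$i'\to i$, and is alternating on the loops at each vertex. Choosing dual
and symplectic bases over the local ring $\Lambda$, we may assume
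$\Gamma=\overline Q$ and $U\equiv1+\mu\equiv\Phi\bmod\fa^3$.

Suppose $U\equiv\Phi\bmod\fa^d$ with $d\geq3$. Lemma \ref{leading},
applied to $U\Phi^{-1}$, gives elements $u_a,u'_a$ of degree $d-1$ with
$$U\equiv\Phi+\sum_{a\in Q}\big([a,u_a]+[u'_a,a^*]\big)\mod\fa^{d+1}.$$
Apply the automorphism $a\mapsto a-u'_a$, $a^*\mapsto a^*-u_a$. Modulo
$\fa^{d+1}$, it fixes all terms of degree at least $3$ and subtracts the
displayed sum from $\mu$. So it carries $U$ to a unimodular unit congruent
to $\Phi$ modulo $\fa^{d+1}$. The composites of these automorphisms
converge.
\end{proof}

\section{Proof of Theorem \ref{main}}

Choose a closed point $\infty\in X-S$. Put $S'=S\cup\{\infty\}$ and
$\pi=\pi_1(X-S')$. Fix an isomorphism
$\mathbb Z_\ell(1)\cong\mathbb Z_\ell$. For $s\in S'$, choose
$\gamma_s\in G_s$ mapping to $1$ under the tame character
$G_s\to\mathbb Z_\ell$. The kernel of this character has order prime to
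$\ell$. By Kummer theory, and because principal divisors have degree zero,
every continuous homomorphism $\chi$ from $\pi$ to an abelian pro-$\ell$
group satisfies
\begin{equation}\label{reciprocity}
\prod_{s\in S'}\chi(\gamma_s)=1.
\end{equation}

Let $H$ be an $F$-representation of $G_s$. Then $H^2(G_s,H)=0$, and
evaluation of cocycles at $\gamma_s$ identifies $H^1(G_s,H)$ with the
coinvariants $H_{G_s}$. If $H$ is an $F$-representation of $\pi$, then
$H^2(\pi,H)=0$ because $X-S'$ is affine (\cite[Lemma 2.1]{F1}), and there
is an exact sequence
\begin{equation}\label{sequence}
H^1(\pi,H)\to\bigoplus_{s\in S'}H_{G_s}\to H_\pi\to0,
\end{equation}
whose second map is the sum of the projections. Indeed, the second map is
onto, and the composite is zero by (\ref{reciprocity}). The cokernel of
the first map is $H^2_c(X-S',H)\cong H_\pi$, so exactness follows by
counting dimensions. Since $H_{G_\infty}\to H_\pi$ is onto,
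\begin{equation}\label{onto}
H^1(\pi,H)\to\bigoplus_{s\in S}H^1(G_s,H)\quad\text{is surjective.}
\end{equation}
For $c\in F^*$, let $[c]\in\Lambda^*$ be $c$ if $\Lambda=F$, and the
Teichm\"uller lifting of $c$ if $\Lambda=\mathcal O$.

\begin{lemma}\label{local}
Let $s\in S$. Each $\tau\in\mathcal T_s$ lifts to a representation
$\tilde\tau$ of $G_s$ on a free $\Lambda[[T]]$-module, with
$\det\tilde\tau(\gamma_s)=[\det\tau(\gamma_s)](1+T)$, in such a way that
$$(W_\tau)\mapsto\bigoplus_{\tau\in\mathcal T_s}
\tilde\tau\otimes_{\Lambda[[T]]}W_\tau$$
is an equivalence from tuples of $\Lambda[[T]]$-modules of finite length
to representations of $G_s$ on $\Lambda$-modules of finite length with
composition factors in $\mathcal T_s$.
\end{lemma}

\begin{proof}
Apply Gabriel's theorem to the second category. The obstruction to lifting
a family $M$ along a small surjection with kernel $J$ lies in
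$H^2(G_s,\Hom_C(M,M\otimes_CJ))=0$. The space
$H^1(G_s,\Hom(\tau,\tau'))=\Hom(\tau,\tau')_{G_s}$ is zero for
$\tau\neq\tau'$. For $\tau=\tau'$, the trace identifies it with $F$. By
Lemma \ref{free}, the complete algebra is $\prod_\tau\Lambda[[T]]$. The
forgetful functor is exact, and this gives the modules $\tilde\tau$.

Modulo $(\varpi,T^2)$, $\tilde\tau$ is a nonsplit self-extension of
$\tau$, so its class has nonzero trace. Therefore
$[\det\tau(\gamma_s)]^{-1}\det\tilde\tau(\gamma_s)-1$ is a unit multiple
of $T$ modulo $(\varpi,T^2)$. We take it as the new variable.
\end{proof}

Write $V\mapsto(\Psi_\tau V)$ for the inverse equivalence. As a functor to
$\Lambda$-modules, $V$ is a direct sum of copies of the $\Psi_\tau V$
$(\tau\in\mathcal T_s)$. Put
$$\sigma_s=\bigoplus_{\tau\in\mathcal T_s,\ m\geq1}
(\tilde\tau/T^m\tilde\tau)^{\oplus b_{\tau,m}(\mathscr F)}.$$
For $\Lambda=F$ this is $\rho_0|_{G_s}$. For $\Lambda=\mathcal O$ it is
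the lifting used in Theorem \ref{main} (iv); compare the minimally
ramified liftings of \cite[\S2.4.4]{CHT}.

Let $\mathcal V$ be the category of representations of $\pi$ on
$\Lambda$-modules of finite length with composition factors in
$\mathcal L$. The group $G_\infty$ acts on them through its quotient
$\mathbb Z_\ell$.

\begin{lemma}\label{det}
Suppose $C\in\mathcal C$ acts on $V\in\mathcal V$, and $V$ is free over
$C$. Then
$$\det{}_C(\gamma_\infty|V)\prod_{\tau\in\mathcal T}
\det{}_C(1+T|\Psi_\tau V)=1.$$
\end{lemma}

\begin{proof}
The $\Psi_\tau V$ are free, being direct summands of $V$. The character
$\chi=\det V\cdot[\det(V\otimes_CF)]^{-1}$ takes values in $1+\fm_C$, so
its image is pro-$\ell$. We have
$\chi(\gamma_\infty)=\det(\gamma_\infty|V)$. For $s\in S$, the element
$\gamma_s$ acts on $\tilde\tau\otimes\Psi_\tau V$ by a block matrix with
commuting blocks. Lemma \ref{local} therefore gives
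$\chi(\gamma_s)=\prod_{\tau\in\mathcal T_s}\det(1+T|\Psi_\tau V)$. Now
use (\ref{reciprocity}).
\end{proof}

As in \cite{KP} and \cite{CBS}, we record the conjugacy class of $T$ by a
chain of linear maps. Consider tuples $N$ consisting of $V\in\mathcal V$
and, for each $\tau\in\mathcal T$, of $\Lambda$-modules of finite length
$W_{\tau,1},\ldots,W_{\tau,r}$ and maps
$$u_m:W_{\tau,m-1}\to W_{\tau,m},\qquad
v_m:W_{\tau,m}\to W_{\tau,m-1}\qquad(1\leq m\leq r),$$
where $W_{\tau,0}=\Psi_\tau V$ and $v_1u_1=T$. We often omit the index
$\tau$, and we put $W_{r+1}=0$. These tuples form an abelian category. We
call $V$ and the $W_{\tau,m}$ with $m\geq1$ the \emph{components} of $N$,
and write $|N|$ for their direct sum.

Suppose $V\in\mathcal V$ is unramified at $\infty$ and $T^r=0$ on all
$\Psi_\tau V$. Define the tuple $V^\natural$ by taking
$W_m=T^m\Psi_\tau V$, $u_m=T$, and $v_m$ the inclusion. The functor
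$V\mapsto V^\natural$ is fully faithful. Put $N_L=L^\natural$ for
$L\in\mathcal L$. Let $N_{\tau,m}$ be the tuple whose only nonzero
component is $W_{\tau,m}=F$. The objects $N_i$ $(i\in I)$ are simple, with
endomorphism ring $F$.

Let $\mathcal P'$ be the category of tuples whose composition factors are
among the $N_i$. For $N\in\mathcal P'$ the maps $u_mv_m$ and $v_mu_m$ are
nilpotent. So we can define a natural automorphism $\Theta$ of $|N|$ by
$$\Theta|_V=\gamma_\infty,\qquad
\Theta|_{W_m}=(1+u_mv_m)(1+v_{m+1}u_{m+1})^{-1}.$$
Suppose $C\in\mathcal C$ acts on $N$ and $|N|$ is free over $C$. Then the
product of the determinants of $\Theta$ along a chain telescopes to
$\det(1+T)$, and Lemma \ref{det} gives
\begin{equation}\label{detone}
\det{}_C\Theta=1.
\end{equation}
Let $\mathcal P\subset\mathcal P'$ be the full subcategory where
$\Theta=1$, that is, where
\begin{equation}\label{relations}
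\gamma_\infty=1,\qquad u_mv_m=v_{m+1}u_{m+1}\quad(1\leq m\leq r).
\end{equation}

\begin{lemma}\label{natural}
Every tuple satisfying (\ref{relations}) lies in $\mathcal P$. Such a
tuple is isomorphic to some $V^\natural$ if and only if all $u_m$ are
surjective and all $v_m$ are injective.
\end{lemma}

\begin{proof}
The relations give $T^m=v_1\cdots v_mu_m\cdots u_1$. If the $u_m$ are
surjective and the $v_m$ injective, this identifies $W_m$ with
$T^m\Psi_\tau V$, and $u_rv_r=0$ gives $T^{r+1}=0$. Thus the tuple is
given by the formulas defining $V^\natural$. These formulas satisfy
(\ref{relations}) as soon as $T^{r+1}=0$, and from now on we use the
notation $V^\natural$ in this generality. This proves the second
assertion.

For the first, it suffices to show that a simple tuple satisfying
(\ref{relations}) is one of the $N_i$. Suppose some $v_m$ is not
injective, and take $m$ maximal in its chain. For $y\in\ker v_m$ we have
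$v_{m+1}u_{m+1}y=0$, so $u_{m+1}y=0$. Thus $\ker v_m$ is a subobject, and
the tuple is $N_{\tau,m}$. Dually, if $m$ is maximal such that $u_m$ is
not surjective, then $\mathrm{coker}\,u_m$ is a quotient object. In the
remaining case the tuple is $V^\natural$, and $V$ is irreducible because
each subrepresentation gives a subobject.
\end{proof}

An extension between simple objects of $\mathcal P'$ is given by
extensions of the components and by finitely many matrices. So Gabriel's
theorem applies, and we identify $\mathcal P'$ with $A'\text{-mod}$ for a
complete algebra $A'$.

\begin{lemma}\label{lift}
Families in $\mathcal P'$ lift along small surjections.
\end{lemma}

\begin{proof}
Let $C'\to C$ be small with kernel $J$, and let $N$ be a family over $C$.
The right $C$-modules $V$ and $W_m$ $(0\leq m\leq r)$ are projective. Lift
the $W_m$ to projective $C'$-modules $W'_m$, and lift the maps $u_m,v_m$.
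Let $T$ act on $W'_0$ by the lifting of $v_1u_1$ so obtained, which is
nilpotent. Then
$V'_s=\bigoplus_{\tau\in\mathcal T_s}\tilde\tau\otimes W'_{\tau,0}$ lifts
$V|_{G_s}$.

Put $H=\Hom_C(V,V\otimes_CJ)$. As $H^2(\pi,H)=0$, the representation $V$
lifts to a representation $V'$ on a projective $C'$-module. Isomorphism
classes of liftings form a torsor under $H^1(\pi,H)$, and likewise for
each $G_s$. By (\ref{onto}), we can choose $V'$ so that
$V'|_{G_s}\cong V'_s$ as liftings for all $s\in S$. This gives the
required family.
\end{proof}

Let $N,N'\in\mathcal P$ be killed by $\varpi$, and let
$0\to N'\to\tilde N\to N\to0$ be an extension in $\mathcal P'$ killed by
$\varpi$. Then $\Theta-1$ on $|\tilde N|$ factors through a linear map
$\delta\Theta:|N|\to|N'|$ which respects the components.

\begin{lemma}\label{duality}
Let $\varphi:|N'|\to|N|$ be a linear map respecting the components. If
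$\Tr(\varphi\,\delta\Theta)=0$ for every such extension, then $\varphi$ is
a morphism $N'\to N$.
\end{lemma}

\begin{proof}
Denote the components of $\varphi$ by $\varphi_V$ and $\varphi_m$, and put
$H=\Hom_F(V,V')$. Let $h\in H$ have zero image in $H_\pi$. By
(\ref{sequence}), some extension of $V$ by $V'$ is split at all $s\in S$
and has cocycle $h$ at $\gamma_\infty$. Completing it by split chains, we
find $\Tr(\varphi_Vh)=0$. Hence $\varphi_V$ is $\pi$-equivariant. Put
$\varphi_0=\Psi_\tau(\varphi_V)$.

Now take any extension $\tilde N$. Split the $\tilde W_m$
$(0\leq m\leq r)$ linearly, and write $\delta$ for off-diagonal blocks.
The push-out of $\tilde V$ along $\varphi_V$ is a deformation of $V$ over
the dual numbers $F[\epsilon]$. On it, $\gamma_\infty$ acts by
$1+\epsilon\varphi_V\delta\Theta$, and $T$ acts by
$T+\epsilon\varphi_0\delta(v_1u_1)$. Lemma \ref{det} yields
$$\Tr(\varphi_V\delta\Theta|_V)=
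-\sum_\tau\Tr\big((1+T)^{-1}\varphi_0\,\delta(v_1u_1)\big).$$
Let $T_m=v_{m+1}u_{m+1}$ on $W_m$, and put $\psi_m=(1+T_m)^{-1}\varphi_m$.
For $m\geq1$ we have
$\delta\Theta|_{W_m}=\delta(u_mv_m-v_{m+1}u_{m+1})(1+T_m)^{-1}$. Therefore
\begin{align*}
\Tr(\varphi\,\delta\Theta)
&=\sum_\tau\sum_{m=1}^r\Big(\Tr\big(\psi_m\delta(u_mv_m)\big)
-\Tr\big(\psi_{m-1}\delta(v_mu_m)\big)\Big)\\
&=\sum_\tau\sum_{m=1}^r\Big(\Tr\big((v_m\psi_m-\psi_{m-1}v'_m)\delta u_m\big)
+\Tr\big((\psi_mu'_m-u_m\psi_{m-1})\delta v_m\big)\Big).
\end{align*}
The blocks $\delta u_m,\delta v_m$ can be prescribed arbitrarily. Indeed,
any choice defines extensions of the $G_s$-modules $(s\in S)$ through
$T=v_1u_1$, and these come from a global extension by (\ref{onto}). So
$(\psi_m)$ commutes with the $u_m$ and the $v_m$. By (\ref{relations}) the
same is true of $(T_m)$, and hence of $(\varphi_m)$.
\end{proof}

\begin{proposition}\label{equivalence}
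The category $\mathcal P$ is $\Lambda$-linearly equivalent to the category
of modules of finite length over $\Lambda\pa{\overline Q}/(\Phi-1)$, with
$N_i$ corresponding to $F_i$. If $\Lambda$ is a field of characteristic
$0$, this algebra is isomorphic to $\Lambda\pa{\overline Q}/(\mu)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one unimodular relation.} Each component is an
exact functor on $A'\text{-mod}$. Write it as a direct sum of functors
$x\mapsto e_ix$. On each component, $\Theta-1$ then becomes a matrix with
entries in the spaces $e_iA'e_{i'}$. The entries lie in $\fm$, since
$\Theta=1$ on the simple objects. For each $i$, select one of the summands
$e_ix$ of $|N|$, and call the corresponding diagonal entry a \emph{corner
entry}. Call all other entries of these matrices \emph{side entries}.

Extensions of $N_{i'}$ by $N_i$ killed by $\varpi$ correspond to linear
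forms on $e_i(\fm/(\fm^2+\varpi A'))e_{i'}$, and $\delta\Theta$ is obtained
by applying the form to the entries of type $(i,i')$. So a linear relation
among these entries modulo $(\fm^2,\varpi)$ is a map $\varphi$ as in Lemma
\ref{duality}. It is zero if $i\neq i'$, and scalar if $i=i'$. The relation
given by a nonzero scalar involves the corner entry. Hence the side entries
are linearly independent modulo $(\fm^2,\varpi)$.

By Lemmas \ref{free} and \ref{lift}, $A'$ is a completed path algebra having
the side entries among its arrows. Its quotient by the side entries is
therefore a completed path algebra $A=\Lambda\pa\Gamma$. Let $U\in A$ be
$1$ plus the sum of the corner entries. Then $\mathcal P$ is the category of
modules over $A/(U-1)$. For an $A$-module $x$, the map $\Theta$ acts by $U$
on the selected summands and by $1$ on the others. So $U$ is unimodular by
(\ref{detone}).

\emph{Step 2: $U$ is nondegenerate.} Suppose not. Then there are vertices
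$i,i'$ and a nonzero vector $(\xi_b)$ over $F$, supported on the arrows
$b:i\to i'$, with $\sum_b\omega_{ab}\xi_b=0$ for all $a$. Let $x$ be the
$A$-module with $F$-basis $y\in e_ix$, $y'\in e_{i'}x$ and with
$by=\xi_by'$, $by'=0$ for all arrows $b$. Let $x'=F_i$. Both modules are
killed by $\fa^2$, so they lie in $\mathcal P$.

Consider an extension of $x$ by $x'$ over $A'/\varpi A'$ for which the
side entries of $\delta\Theta$ vanish. It is an $A$-module killed by
$\fa^3$, and
$$\delta(U)\,y=\sum_{a,b}\omega_{ab}\xi_b\,\delta(a)\,y'=0,\qquad
\delta(U)\,y'=0.$$
So $\delta\Theta=0$. Thus the linear space of all $\delta\Theta$ has zero
intersection with the space $\Hom(e_ix,F)$ of corner entries. Its
annihilator then has dimension at least $\dim e_ix=1+\delta_{ii'}$. But by
Lemma \ref{duality} the annihilator lies in $\Hom_A(x',x)$, which has
dimension $\delta_{ii'}$. This is a contradiction.

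\emph{Step 3: $\Gamma=\overline Q$.} Since $U-1\in\fa^2$, the number of
arrows $i\to i'$ is the dimension of the space of extensions of $N_i$ by
$N_{i'}$ in $\mathcal P$ killed by $\varpi$. By Step 2, it is symmetric in
$i$ and $i'$. Between $(\tau,m)$ and $(\tau',m')$, this dimension is $1$
if $\tau=\tau'$ and $|m-m'|=1$, and is $0$ otherwise.

An extension of $L^\natural$ by $N_{\tau,m}$ is given by linear forms
$\lambda$ on $W_{m-1}$ and $\lambda'$ on $W_{m+1}$ with
$\lambda v_m=\lambda'u_{m+1}$, where the chain is that of $L^\natural$.
They are taken modulo the pairs $(\theta u_m,\theta v_{m+1})$, with $\theta$
a form on $W_m$. As $v_m$ is injective and $u_m$ is surjective, the
dimension is
$$\dim W_{m-1}-2\dim W_m+\dim W_{m+1}=b_{\tau,m}(L).$$

By Lemma \ref{natural}, the extensions of $L^\natural$ by $L'^\natural$ are
the $V^\natural$, where $V$ is an extension of $L$ by $L'$ on $X-S$ for
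which the ranks of all $T^m$ are additive. This condition means
$V|_{G_s}\cong(L\oplus L')|_{G_s}$ for all $s\in S$. Applying
$\Hom_{G_s}(L,-)$ and counting dimensions, we see that it holds exactly when
the extension splits over each $G_s$. By \cite[Lemma 1.8]{F1}, such
extensions are classified by $H^1(X,j_*\mathscr Hom(L,L'))$.

So $\Gamma=\overline Q$, and Lemma \ref{darboux} applied to $U$ gives the
first assertion. Applied to $\exp(\mu)$, it gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work over $\Lambda$, which covers (iv) at the same time. Let $V_0$ be
the space of $\rho_0$. By Lemma \ref{natural}, $V_0^\natural$ lies in
$\mathcal P$. Let $x_0$ be the corresponding module. Comparing the
components of $V_0^\natural$ with those of its composition factors, we see
that $x_0$ has dimension vector $\alpha$. After a choice of bases, it is a
nilpotent point of $Y(F)$, and $\End(x_0)\cong\End(\mathscr F)$. If
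$\mathscr F$ is semisimple, then so is $V_0^\natural$, and $x_0=0$.

Let $C\in\mathcal C$, and let $V$ be a lifting of $V_0$ to a representation
of $\pi_1(X-S)$ over $C$. By Lemma \ref{local}, we have
$V|_{G_s}\cong\sigma_s\otimes C$ for all $s\in S$ if and only if each
$\Psi_\tau V$ is a direct sum of modules $C[T]/(T^m)$. We claim that this
is equivalent to all $T^m\Psi_\tau V$ being direct summands of
$\Psi_\tau V$ over $C$. One implication is clear. Conversely, if the images
are direct summands, then the formation of $\ker T^m$ commutes with
reduction. So a generator of a Jordan block of length $m$ in $\Psi_\tau V_0$
lifts to $\ker T^m$. These liftings and their images under powers of $T$
give a Jordan basis by Nakayama's lemma.

By a deformation of $V_0^\natural$ over $C$, we mean an object
$N\in\mathcal P$ with an action of $C$ such that $|N|$ is free, together
with an isomorphism $N\otimes_CF\cong V_0^\natural$. If $V$ satisfies the
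local conditions, then $V^\natural$ is such a deformation. Conversely, in any
deformation the $u_m$ are surjective and the $v_m$ are split injective, by
Nakayama's lemma. So it has the form $V^\natural$, and $V$ satisfies the
local conditions by the claim. Hence $R(C)$ is the set of isomorphism
classes of deformations of $V_0^\natural$.

By Proposition \ref{equivalence}, these are the deformations of the module
$x_0$. Every point of $Y(C)$ lifting $x_0$ is nilpotent, and so defines such
a deformation. This proves the formula for $R(C)$.

Choose a direct summand $\mathfrak g_1$ of
$\mathrm{Lie}\,\GL(\alpha)_\Lambda$ whose reduction is complementary to
$\End(x_0)$. The map $(\xi,z)\mapsto(1+\xi)\cdot z$ from the formal
completion of $\mathfrak g_1\times Z$ at $(0,x_0)$ to that of $E_\Lambda$ at
$x_0$ is an isomorphism, since it is so on tangent spaces. As $Y$ is stable
under the group, we get
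\begin{equation}\label{slice}
\widehat{\mathscr O}_{Y_\Lambda,x_0}\cong
\widehat{\mathscr O}_{Y_\Lambda\cap Z,x_0}[[t_1,\ldots,t_c]],\qquad
c=\alpha\cdot\alpha-h^0,
\end{equation}
where $\alpha\cdot\alpha=\sum\alpha_i^2$. The smooth morphism from the
completion of $Y_\Lambda$ to $R$ factors through the projection to the
completion of $Y_\Lambda\cap Z$. The latter therefore maps smoothly to $R$,
and bijectively on tangent spaces. So it is the hull. For (iii), repeat the
argument with the second presentation in Proposition \ref{equivalence}.
\end{proof}

The same proof applies to any $F$-representation $V$ for which
$V^\natural$ is defined. In particular it applies to the direct summands of
$V_0$ corresponding to the connected components of the support of $\alpha$.
Since $Y$ is the product of the schemes attached to these components, we
obtain the tensor product decomposition stated in the introduction.

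\section{Singularities of the hull}

Let $\mathbf e_i$ be the coordinate vectors of $\mathbb Z^I$, and put
$$(\beta,\beta')=2\sum_i\beta_i\beta'_i
-\sum_{a\in\overline Q}\beta_{t(a)}\beta'_{h(a)},\qquad
p(\beta)=1-\tfrac12(\beta,\beta).$$
For $F$-representations $x,x'$ of $\overline Q$ satisfying $\Phi=1$, of
dimensions $\beta,\beta'$, we have by \cite[Theorem 1.6]{CBS}
$$\dim\Ext^1(x,x')=\dim\Hom(x,x')+\dim\Hom(x',x)-(\beta,\beta').$$
The space $\Ext^1(x_0,x_0)$ is the tangent space of $R$, which has dimension
$h^1$ by \cite[Lemma 1.9]{F1}. No $N_{\tau,m}$ is a subobject or a quotient
of $V_0^\natural$. Hence
\begin{equation}\label{euler}
h^1=2h^0-(\alpha,\alpha),\qquad(\alpha,\mathbf e_{\tau,m})\leq0.
\end{equation}

We need two results of Crawley-Boevey \cite[Theorems 1.1 and 1.2]{CB}, valid
over any algebraically closed field. If $p(\alpha)\geq\sum p(\beta_\nu)$ for
every decomposition $\alpha=\sum\beta_\nu$ into at least two nonzero vectors
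of $\mathbb N^I$, then $\mu^{-1}(0)$ has codimension $\alpha\cdot\alpha-1$ in
$E$. If moreover $\alpha$ is a positive root and all these inequalities are
strict, then $\mu^{-1}(0)$ is reduced and irreducible. Recall that a nonzero
$\alpha\in\mathbb N^I$ with connected support and all
$(\alpha,\mathbf e_i)\leq0$ is a positive root. Flatness of $\mu$ for such
vectors is studied by Su \cite{Su}. We check the inequalities directly, using
an identity which goes back to Kac \cite{Kac}.

\begin{proof}[Proof of Theorem \ref{smooth}]
For $L,L'\in\mathcal L$, the Grothendieck--Ogg--Shafarevich formula gives
\begin{equation}\label{gos}
\dim H^1(X,j_*\mathscr Hom(L,L'))\geq
(2g-2)\,\mathrm{rk}\,L\;\mathrm{rk}\,L'+2\delta_{LL'}.
\end{equation}
In particular every $L$ carries a loop if $g\geq1$.

(i) Put $n=\alpha_L$. Here $Y$ is open in the scheme of commuting pairs of
$n\times n$ matrices, whose geometric fibers are irreducible of dimension
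$n^2+n$ (\cite{MT}, \cite{Ge}). By (\ref{slice}),
$\dim R_{\mathrm{univ}}=n+h^0$. By (\ref{euler}), the tangent space has
dimension $2h^0$. The assertion follows.

(ii) Each $L$ carries a loop. By assumption it also has a second loop or a
neighbour in the support of $\alpha$. So $(\alpha,\mathbf e_L)<0$. Restrict
$Q$ to the support. For $0\leq\beta\leq\alpha$ with $\beta\neq0,\alpha$, put
$y_i=\beta_i/\alpha_i$. Expanding both sides, one checks
\begin{equation}\label{kac}
-(\beta,\alpha-\beta)=
\sum_{a\in Q}\alpha_{t(a)}\alpha_{h(a)}(y_{t(a)}-y_{h(a)})^2
+\sum_i\big(-(\alpha,\mathbf e_i)\big)\alpha_iy_i(1-y_i).
\end{equation}
All terms are nonnegative by (\ref{euler}). If $y$ is not constant, the
first sum is positive by connectedness. If $y$ is constant, the second sum
is positive. Thus $(\beta,\alpha-\beta)\leq-1$.

In a decomposition $\alpha=\sum\beta_\nu$, we therefore have
$(\beta_1,\beta_\nu)\leq-1$ for some $\nu\neq1$, and then
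\begin{equation}\label{merge}
p(\beta_1+\beta_\nu)=p(\beta_1)+p(\beta_\nu)-1-(\beta_1,\beta_\nu)
\geq p(\beta_1)+p(\beta_\nu).
\end{equation}
Merging parts repeatedly, we get $p(\alpha)\geq\sum p(\beta_\nu)$. So
$\mu^{-1}(0)$ has codimension $\alpha\cdot\alpha-1$ over $\overline F$.

The tangent cone of $Y_{\overline F}$ at $0$ is contained in $\mu^{-1}(0)$.
So $Y_{\overline F}$ has codimension at least $\alpha\cdot\alpha-1$ at $0$.
The locus where this bound holds is open and $\GL(\alpha)$-stable. It contains
$x_0$, because $0$ lies in the orbit closure of any nilpotent point. On the
other hand, $Y$ is defined by $\alpha\cdot\alpha-1$ equations, since the
identity $\det\Phi=1$ makes one diagonal entry redundant. Hence $Y_F$ is a
complete intersection at $x_0$, and $Y_{\mathcal O}$ is a flat complete
intersection there. We have $\dim E=2\alpha\cdot\alpha-(\alpha,\alpha)$, so
(\ref{slice}) and (\ref{euler}) give
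$$\dim R_{\mathrm{univ}}=h^0+1-(\alpha,\alpha)=h^1-h^0+1.$$
This equals the dimension of the tangent space exactly when $h^0=1$.

(iii) By (\ref{gos}), each $L$ carries at least two loops, and any two
vertices of $\mathcal L$ are joined by at least two edges. Every component
of the support meets $\mathcal L$, because no $N_{\tau,m}$ is a subobject of
$V_0^\natural$. So we are in case (ii), and
$(\alpha,\mathbf e_L)\leq-2\alpha_L$.

We show that (\ref{kac}) is at least $2$. If $0<\beta_L<\alpha_L$ for some
$L$, the second sum is at least $2\beta_L(\alpha_L-\beta_L)$. If $y_L=0$ and
$y_{L'}=1$ for some $L,L'$, the first sum is at least $2$. Otherwise,
replacing $\beta$ by $\alpha-\beta$ if necessary, we may assume that $\beta$
vanishes on $\mathcal L$. The form is even and positive definite on the
chains, so
$-(\beta,\alpha-\beta)=(\beta,\beta)-(\alpha,\beta)\geq2$.

The last merging in (\ref{merge}) is thus strict, and $\mu^{-1}(0)$ is
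integral. The tangent cone of $Y_{\overline F}$ at $0$ is a closed subscheme
of the same dimension, so it equals $\mu^{-1}(0)$. Hence $Y_{\overline F}$ is
reduced at $0$, and by openness and invariance also at $x_0$. Reducedness
passes to the completion, and to $R_{\mathrm{univ}}$ by (\ref{slice}).
\end{proof}

The obstruction in the next proof is the torsion class of Schedler which is
used in \cite{PQ} for the completed group algebra. We transfer it to the
commutative ring $R_{\mathrm{univ}}$ by means of Ramsey's theorem.

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
Here $Q$ has one vertex and $g$ loops, and $\alpha=r$. Let $P$ be the free
ring on the arrows of $\overline Q$. The class of $\mu^\ell$ in $P/[P,P]$ is
divisible by $\ell$. Schedler's main theorem \cite{Sch} states that
$\frac1\ell[\mu^\ell]$ has order exactly $\ell$ in $P/([P,P]+(\mu))$, and
that this group has no element of order $\ell^2$. So this class remains
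nonzero modulo $\ell$.

Put $d=2\ell$. The series $\exp(\mu)$ has coefficients in $\mathbb Z_\ell$ in
degrees less than $d$. Compare it with $\Phi$ by Lemma \ref{leading} over
$\mathbb Q_\ell$. In degrees less than $d$, the substitutions in the proof
of Lemma \ref{darboux} can be made over $\mathbb Z_\ell$. After them we have
$$\Phi\equiv\sum_{\nu<\ell}\frac{\mu^\nu}{\nu!}+w\mod\fa^{d+1},$$
where $w$ is integral and homogeneous of degree $d$, and $w-\mu^\ell/\ell!$ is
a sum of commutators. Now reduce modulo $\ell$. By Schedler's theorem,
\begin{equation}\label{nonzero}
w\notin[P,P]+(\mu)\quad\text{over }\mathbb F_\ell.
\end{equation}
Evaluate on generic $r\times r$ matrices $x_a$. Multiplying $\Phi-1$ by a
unit, we see from Theorem \ref{main} (ii) that $R_{\mathrm{univ}}$ is defined
by the entries of a matrix
$$f=\mu(x)+w(x)+(\text{terms of degree}>d).$$

Suppose $R_{\mathrm{univ}}$ is the completion of its associated graded ring.
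Its Euler derivation lifts to a derivation $D=D_0+D_1+\cdots$ of the power
series ring, where $D_\nu$ raises degrees by $\nu$ and $D_0$ is the usual
Euler derivation. We have $Df=K(f)$ for an endomorphism $K=K_0+K_1+\cdots$ of
the module of $r\times r$ matrices. In degree $2$, this reads
$K_0\mu(x)=2\mu(x)$. The coefficients of $\mu(x)$ span the traceless
matrices, so $K_0(M)=2M+\Tr(M)M_0$ for a constant matrix $M_0$. In degree $d$
we then get
\begin{equation}\label{matrix}
2w(x)+\Tr(w(x))M_0=\sum_{a\in\overline Q}[x_a,M_a]-K_{d-2}\mu(x),
\end{equation}
where the $M_a$ are matrices of forms of degree $d-1$.

Let $M$ be a matrix of forms of degree $n$, and let
$\kappa=(k_0<\cdots<k_n)$ be a sequence of indices. Define
$\langle M\rangle_\kappa\in P\otimes\mathbb F_\ell$ as follows. Its coefficient
at the word $a_1\cdots a_n$ is the coefficient of
$(x_{a_1})_{k_0k_1}\cdots(x_{a_n})_{k_{n-1}k_n}$ in the $(k_0,k_n)$ entry of
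$M$. For $n=d$, we have $\langle w(x)\rangle_\kappa=w$ and
$\langle\Tr(w(x))M_0\rangle_\kappa=0$, and
$$\langle[x_a,M_a]\rangle_\kappa=a\,\langle M_a\rangle_{(k_1,\ldots,k_d)}
-\langle M_a\rangle_{(k_0,\ldots,k_{d-1})}\,a.$$
A monomial occurring in an entry of $\mu(x)$ can divide one of the monomials
above only as two consecutive factors. Hence
$\langle K_{d-2}\mu(x)\rangle_\kappa\in(\mu)$.

Colour each $d$-element set $\kappa'$ of indices by the tuple
$(\langle M_a\rangle_{\kappa'})_a$. The number of possible colours is finite
and independent of $r$. For large $r$, Ramsey's theorem gives a set $\kappa$
of $d+1$ indices all of whose $d$-element subsets have the same colour.
Applying $\langle\ \rangle_\kappa$ to (\ref{matrix}), we find
$2w\in[P,P]+(\mu)$. As $\ell$ is odd, this contradicts (\ref{nonzero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Let $\zeta\in F=\overline{\mathbb Q}_\ell$ be a root of unity whose order is
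greater than $4$ and invertible in $k$. Let $L_0,L_1,L_2$ be the Kummer sheaves
whose local monodromies at the four points are the powers of $\zeta$ with
exponents
$$(0,0,0,0),\qquad(1,1,1,-3),\qquad(1,2,-3,0).$$
Form $\mathcal P$ and $Q$ from
$L_0\oplus L_1^{\oplus2}\oplus L_2^{\oplus2}$. There are no loops. The number
of edges between two of these sheaves is two less than the number of points
where their monodromies differ. So we can take the arrows between them to be
$$a:0\to1,\qquad b:1\to0,\qquad c:1\to2,\qquad d:0\to2.$$
Let $E_0$ be the $10$-dimensional space of representations of this quiver of
dimension $(1,2,2)$. Then $E=E_0\times E_0^*$, and $\mu=0$ says that the
covector annihilates the tangent space to the orbit in $E_0$. Let
$Z_0\subset E_0$ be the affine subspace with coordinates $w,y,z$ given by
$$a=d=\begin{pmatrix}1\\0\end{pmatrix},\qquad
b=\begin{pmatrix}w&1\end{pmatrix},\qquad
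c=\begin{pmatrix}y&0\\z&1\end{pmatrix}.$$
Let $x_0$ be the point $w=y=z=0$ with zero covector. It is nilpotent. Under
the additive form of Proposition \ref{equivalence}, it corresponds to an
iterated extension of the $L_i^\natural$. By Lemma \ref{natural}, this is
$V^\natural$ for a representation $V$ of rank $5$, which is tame because its
composition factors are.

We determine the elements $(\xi_0,\xi_1,\xi_2)$ of the Lie algebra whose
action is tangent to $Z_0$ at $(w,y,z)$. Subtracting a scalar, we may assume
$\xi_0=0$. The conditions on $a$, $d$, the second entry of $b$ and the second
column of $c$ leave only the multiples of
$$\xi_1=\begin{pmatrix}0&1\\0&-w\end{pmatrix},\qquad
\xi_2=\begin{pmatrix}0&y\\0&z-w\end{pmatrix}.$$
This element induces the vector field
$z\big(y\,\partial_y+(z-w)\,\partial_z\big)$ on $Z_0$. So $\End(x_0)$ has
dimension $2$, the orbit has dimension $7$, and $Z=Z_0\times E_0^*$ is
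complementary to it.

Near $x_0$, a complement of $\End(x_0)$ in the Lie algebra spans a complement
of the tangent space of $Z_0$. The covectors annihilating it form $T^*Z_0$,
with fiber coordinates $w^*,y^*,z^*$. The one remaining equation is
$z\big(yy^*+(z-w)z^*\big)=0$. By the proof of Theorem \ref{main}, this
hypersurface gives the hull of $V$.
\end{proof}

\end{document}
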